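\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\mathrm{Conf}}

\title{Bieberbach quotients of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ and $P$ be the braid group and the pure braid group of a complex reflection
group $W$. Beck and Marin showed that the crystallographic group $B/[P,P]$ is rarely
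torsion-free. We show that it is the first term of a canonical tower of virtually abelian
quotients of $B$ which are torsion-free from an explicit step on. Thus, for every $W$, the
projection $B\to W$ factors through a surjection onto the fundamental group of a closed flat
manifold. We then prove that the classical braid groups are residually Bieberbach, and that the
same holds for the whole infinite series and for all but at most eleven exceptional groups.
Along the way we show that the pure braid groups of type $G(e,e,n)$ are RFRS, so that the
Artin groups of types $D_n$ and $H_3$ are virtually RFRS.
\end{abstract}

\section{Introduction}

Throughout this article, $W$ is a finite group generated by pseudo-reflections of a complex
vector space $V$, and $X$ is the complement in $V$ of the reflecting hyperplanes. The action of
$W$ on $X$ is free. The pure braid group $P=\pi_1(X)$ and the braid group $B=\pi_1(X/W)$
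of~\cite{bmr} therefore fit into an extension
\[
1\longrightarrow P\longrightarrow B\overset{\pi}{\longrightarrow} W\longrightarrow 1 .
\]
For $W=\Sfr_n$ these are the classical groups $P_n$ and $B_n$ on $n$ strands. A
\emph{Bieberbach group} is a finitely generated, torsion-free, virtually abelian group or,
equivalently, the fundamental group of a closed flat manifold~\cite{charlap}.

Gon\c{c}alves, Guaschi and Ocampo~\cite{ggo1} for $B_n$, and Marin~\cite{marin} in general,
proved that $B/[P,P]$ is crystallographic, and used it to construct flat manifolds. The obstacle
is torsion. Beck and Marin~\cite{bm} determined the finite subgroups of $B/[P,P]$, and found that
for $W$ irreducible of rank at least $3$ this group is Bieberbach only when $W$ is $G_{25}$ or
$G_{26}$. The flat manifolds of \cite{ggo1,marin,ocampo} accordingly come for the most part from
proper subgroups of $B/[P,P]$, and see only part of $W$. Torsion-free quotients of the full
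group $B_n$ are difficult to find. Humphries~\cite{humphries} constructed proper non-abelian ones for
$n\leq 6$, and Linnell and Schick~\cite{ls} proved that $B_n$ is residually torsion-free
virtually nilpotent. Their quotients, like the almost-crystallographic groups of~\cite{ggo2},
come from the lower central series of $P_n$ and are not virtually abelian. As far as we know,
it was an open question whether $B_n$ has any non-cyclic Bieberbach quotient for large $n$.

We show that every complex braid group has a Bieberbach quotient lying above $W$. For a group $G$ and an integer
$m\geq1$, put
\[
R(G)=\bigcap_{\lambda:G\to\ZZ}\ker\lambda,\qquad
\Phi_m(G)=\bigcap_{\lambda:G\to\ZZ}\lambda^{-1}(m\ZZ),
\]
where $\lambda$ runs over all homomorphisms, and let $\Phi_m^k$ be the $k$-th iterate of
$\Phi_m$. For $m$ prime this is the series of Koberda and Suciu~\cite{ks}. We fix a positive
multiple $m$ of $|W|$ and consider the virtually abelian groups
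\[
Q_k=B/R\bigl(\Phi_m^k(P)\bigr),\qquad k\geq0 .
\]
The abelianization of $P$ is free, so $Q_0=B/[P,P]$. Our first result is that, for every $W$,
the finite subgroups of $Q_k$ have order prime to $(k+2)!$ (Theorem~\ref{theo-main}). Hence
$Q_k$ is a Bieberbach group for $k$ large. One may take $k=n-2$ for $B_n$, and $k=5$ for all the
exceptional groups. Our second result is that $B$ is residually Bieberbach, provided that $W$
has no irreducible factor among eleven exceptional groups (Corollary~\ref{cor-residual}). This
covers $B_n$, for which it strengthens the theorem of Linnell and Schick, and all the groups
$G(de,e,n)$. We do not settle the residual statement for the eleven remaining groups.

Recall from Agol~\cite{agol} that a group is \emph{RFRS} if it has a descending chain
$G=G_0\supset G_1\supset\cdots$ of normal subgroups of finite index, with trivial
intersection, such that $R(G_k)\subset G_{k+1}$. Wu and Ye~\cite{wy} recently proved that $P_n$ is RFRS,
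and asked whether Artin groups are virtually RFRS. We prove that $P$ is RFRS for the whole
infinite series (Theorem~\ref{theo-rfrs}), which answers their question in types $D_n$ and
$H_3$. Like Wu and Ye, we use towers of cyclic covers of the sphere branched at two points, an
idea that goes back to Anderson and Ihara~\cite{ai}. The RFRS property says nothing about
torsion lying above non-trivial elements of $W$. To exclude such torsion we compare the series
$\Phi_p^k(P_p)$ with the Burau representation modulo a prime $p$, and we reduce every element
of order $p$ of $W$ to a $p$-cycle in $\Sfr_p$.

We use the Shephard--Todd notation, and refer to~\cite{lt} for the classification and for
the orders and fields of definition of the exceptional groups. We also use Steinberg's theorem,
that the stabilizer in $W$ of a vector is generated by reflections. The configuration space of
$n$ distinct ordered points of $\CC$ is denoted by $\Conf_n$. Elements of a semidirect product
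$F\rtimes G$ are written $fg$ with $f\in F$ and $g\in G$, so that $gfg^{-1}=g(f)$.

The following formal properties will be used constantly, the first one often for the inclusion
of a subgroup.

\begin{lem}\label{lem-formal}
Let $G$ be a group, $m\geq1$ and $k\geq0$. Write $G_k=\Phi_m^k(G)$.
\begin{itemize}
\item[(i)] A homomorphism $G\to H$ maps $R(G)$ into $R(H)$ and $G_k$ into $\Phi_m^k(H)$. If $d$
divides $m$, then $G_k\subset\Phi_d^k(G)$. Moreover $R(G_k)\subset G_{k+1}$.
\item[(ii)] If $G$ is finitely generated, then $G_k$ is a characteristic subgroup of finite index,
and $G_k/R(G_k)$ is free abelian of finite rank.
\item[(iii)] The group $G/R(G_k)$ is torsion-free.
\end{itemize}
\end{lem}

\begin{proof}
The first two assertions follow from the definitions by induction on $k$. For the third, let
$g\notin R(G_k)$ and let $j\leq k$ be the largest integer with $g\in G_j$. Then $g\notin R(G_j)$,
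by hypothesis if $j=k$, and because $R(G_j)\subset G_{j+1}$ otherwise. So there is
$\lambda:G_j\to\ZZ$ with $\lambda(g)\neq0$. Since $\lambda$ vanishes on $R(G_k)$, no positive
power of $g$ belongs to $R(G_k)$.
\end{proof}

\section{Finite subgroups of $Q_k$}

\subsection{The main theorem}

\begin{theo}\label{theo-main}
Let $W$ be a complex reflection group, $m$ a positive multiple of $|W|$, and $k\geq0$. The
group $Q_k$ is finitely generated and virtually abelian, and $B\to B/[P,P]$ factors through it.
Every finite subgroup of $Q_k$ maps injectively to $W$ and has order prime to $(k+2)!$.

In particular, $Q_k$ is a Bieberbach group as soon as all the prime divisors of $|W|$ are at most
$k+2$.
\end{theo}

For $k=0$ we recover the absence of elements of order $2$ in $B/[P,P]$ \cite{ggo1,marin,bm}.
The theorem rests on two propositions, which are proved in the next two subsections.

\begin{prop}\label{prop-cycle}
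Let $p$ be a prime and let $b\in B_p$ be a braid whose permutation is a $p$-cycle. Then
$b^p\notin\Phi_p^{p-1}(P_p)$.
\end{prop}

\begin{prop}\label{prop-reduction}
Let $w\in W$ have prime order $p$. There is a homomorphism
$\psi:\pi^{-1}(\langle w\rangle)\to B_p$ which maps $P$ into $P_p$, and maps every element
outside $P$ to a braid whose permutation is a $p$-cycle.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
Put $N=R(\Phi_m^k(P))$. This is a characteristic subgroup of $P$ contained in $R(P)=[P,P]$, and
the first assertion follows from Lemma~\ref{lem-formal}(ii). By Lemma~\ref{lem-formal}(iii), the
kernel $P/N$ of $Q_k\to W$ is torsion-free, so finite subgroups map injectively to $W$.

Suppose that the image in $Q_k$ of some $b\in B$ has prime order $p\leq k+2$. Then $w=\pi(b)$ has
order $p$, so $p$ divides $m$, and
\[
b^p\in N\subset\Phi_m^{k+1}(P)\subset\Phi_p^{k+1}(P)\subset\Phi_p^{p-1}(P).
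\]
Let $\psi$ be given by Proposition~\ref{prop-reduction}. The permutation of $\psi(b)$ is a
$p$-cycle, and $\psi(b)^p\in\Phi_p^{p-1}(P_p)$ by Lemma~\ref{lem-formal}(i). This contradicts
Proposition~\ref{prop-cycle}.
\end{proof}

\begin{cor}[Flat manifolds]\label{cor-flat}
For every complex reflection group $W$, there are a closed flat manifold $M$, a free isometric
action of $W$ on $M$, and a $W$-equivariant map $X\to M$ which is surjective on fundamental
groups.
\end{cor}

\begin{proof}
Choose $k$ such that $Q_k$ is Bieberbach, and write $Q_k=\pi_1(M_0)$ with $M_0$ closed and flat.
As $M_0$ is aspherical, the surjection $B\to Q_k$ is induced by a map $X/W\to M_0$. Take for $M$
the covering of $M_0$ defined by $Q_k\to W$, and lift this map.
\end{proof}

\begin{ex}
For $B_3$ and $B_4$ the group $Q_0$ has elements of order $3$, and $Q_1$ is already
Bieberbach. The group $P_3$ is the product of $\ZZ$ and a free group of rank $2$. Hence
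$\Phi_6(P_3)$ is the product of $\ZZ$ and a free group of rank $37$, and for $B_3$ and $m=6$ we
obtain a flat manifold of dimension $38$. The dimensions grow very quickly with $k$. We make no
attempt to minimize them, and we do not know the least admissible $k$ in general.
\end{ex}

\subsection{The classical braid group}

Let $F$ be the free group on $x_1,\dots,x_n$, and let $\eps_i:F\to\ZZ$ be the exponent sum of
$x_i$. An action of a group $G$ on $F$ is \emph{conjugating} if every $g\in G$ sends every $x_i$
to a conjugate of itself. Artin's faithful action of $P_n$ is an example~\cite{birman}. For such
an action, the centralizer of $x_i$ being $\langle x_i\rangle$, there is a unique $u_i(g)\in F$
with
\[
g(x_i)=u_i(g)\,x_i\,u_i(g)^{-1},\qquad \eps_i(u_i(g))=0 .
\]
Uniqueness gives $u_i(gh)=g(u_i(h))\,u_i(g)$, which means that
\begin{equation}\label{eq-section}
s_i:G\longrightarrow F\rtimes G,\qquad g\longmapsto u_i(g)^{-1}g
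\end{equation}
is a homomorphism.

Fix a prime $p$. Let $I$ be the augmentation ideal of $\FF_p[F]$, and let
$D_k(F)=F\cap(1+I^k)$ be the Zassenhaus filtration. By Magnus's theorem, the monomials of degree
$k$ in the elements $X_i=x_i-1$ form a basis of $I^k/I^{k+1}$, and $\bigcap_kD_k(F)=\{1\}$.

\begin{lem}\label{lem-free}
Consider a conjugating action of $G$ on $F$, and let $k\geq0$. If $fg\in\Phi_p^k(F\rtimes G)$, then
$f\in D_{k+1}(F)$. Consequently $u_i(g)\in D_{k+1}(F)$ for all $g\in\Phi_p^k(G)$ and all $i$.
\end{lem}

\begin{proof}
The second assertion follows from the first by applying $s_i$. We prove the first by induction on
$k$, for all $F$ and $G$ at once. There is nothing to prove for $k=0$. Let $k\geq1$.

For each $j$, the subgroup $F_j=\eps_j^{-1}(p\ZZ)$ is stable under $G$. It is free on $x_j^p$ and
the elements $x_j^ax_ix_j^{-a}$ with $i\neq j$ and $0\leq a<p$. The homomorphism $\eps_j$ extends to
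$F\rtimes G$ by $\eps_j(G)=0$. Using it and the projection to $G$, we get
\[
\Phi_p(F\rtimes G)\subset F_j\rtimes\Phi_p(G).
\]
Let $h\in\Phi_p(G)$. Applying $s_i$, we see that $u_i(h)\in F_j$ for all $i$. Now $h$ conjugates
$x_j^p$ by $u_j(h)$, and it conjugates $x_j^ax_ix_j^{-a}$ by
\begin{equation}\label{eq-conjugator}
u_j(h)\cdot x_j^a\,u_j(h)^{-1}u_i(h)\,x_j^{-a},
\end{equation}
which lies in the normal subgroup $F_j$. So the action of $\Phi_p(G)$ on $F_j$ is conjugating
for the above basis.

If $fg\in\Phi_p^k(F\rtimes G)$, then $fg\in\Phi_p^{k-1}(F_j\rtimes\Phi_p(G))$, and the induction
hypothesis gives $f\in D_k(F_j)$. Thus $f-1$ is a linear combination of products
$(y_1-1)\cdots(y_k-1)$ with $y_r\in F_j$. For $y\in F_j$ we have
$y-1\equiv\sum_{i\neq j}\eps_i(y)X_i$ modulo $I^2$. Hence $f-1\in I^k$, and its class in
$I^k/I^{k+1}$ involves no monomial containing $X_j$. This holds for every $j$, so the class is
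zero and $f\in D_{k+1}(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cycle}]
Let $\rho$ be the unreduced Burau representation of $B_p$, with coefficients reduced modulo $p$.
It takes values in the $p\times p$ matrices over $\FF_p[t^{\pm1}]$. Put $\tau=t-1$. We use three
classical facts~\cite[Chapter 3]{birman}.
\begin{itemize}
\item[(a)] The matrix $\rho(g)$ is obtained by setting every $x_r$ equal to $t$ in the matrix of
Fox derivatives $\partial g(x_i)/\partial x_j$ for the Artin action. Modulo $\tau$, it is the
permutation matrix of $g$.
\item[(b)] The characteristic polynomial of $\rho(g)$ is $T-1$ times that of $\bar\rho(g)$, where
$\bar\rho$ is the reduced Burau representation.
\item[(c)] If the closure of $b\in B_p$ is a knot, with Alexander polynomial $\Delta$, then
$\det(1-\bar\rho(b))$ equals $(1+t+\dots+t^{p-1})\Delta(t)$ up to a factor $\pm t^r$, and
$\Delta(1)=\pm1$.
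\end{itemize}

Let $g\in\Phi_p^{p-1}(P_p)$ and $u=u_i(g)$. By Lemma~\ref{lem-free} we have $u-1\in I^p$. The
ideal $I$ is a free left module on the $X_j$, and $u-1=\sum_j(\partial u/\partial x_j)X_j$, so
$\partial u/\partial x_j\in I^{p-1}$. It follows that
\[
\frac{\partial g(x_i)}{\partial x_j}=(1-ux_iu^{-1})\frac{\partial u}{\partial x_j}+\delta_{ij}u
\equiv\delta_{ij}\pmod{I^p}.
\]
By (a), $\rho(g)\equiv1$ modulo $\tau^p$.

Assume now that $b^p\in\Phi_p^{p-1}(P_p)$, and put $A=\rho(b)-1$. As the characteristic is $p$,
we have $A^p=\rho(b^p)-1\equiv0$ modulo $\tau^p$. Write the characteristic polynomial of $A$ as
$T^p+\sum_{i<p}c_iT^i$. The Cayley--Hamilton theorem gives $\sum_{i<p}c_iA^i\equiv0$ modulo
$\tau^p$. Modulo $\tau$, the matrix $\rho(b)$ is that of a $p$-cycle, so $1,A,\dots,A^{p-1}$ are
linearly independent modulo $\tau$. Therefore every $c_i$ is divisible by $\tau^p$.

On the other hand, $c_1=\det(1-\bar\rho(b))$ by (b). The closure of $b$ is a knot, and
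$1+t+\dots+t^{p-1}=\tau^{p-1}$ in characteristic $p$. By (c), the element $c_1$ is not divisible
by $\tau^p$, a contradiction.
\end{proof}

\subsection{Elements of prime order of $W$}

Let $C=\langle w\rangle$ be a group of prime order $p$ acting freely on a connected manifold $Y$.
We call the action \emph{braidable} if there is a homomorphism $\pi_1(Y/C)\to B_p$ which maps
$\pi_1(Y)$ into $P_p$, and every other element to a braid whose permutation is a $p$-cycle.
Proposition~\ref{prop-reduction} asserts that the action of $\langle w\rangle$ on $X$ is
braidable. If $Y'\to Y$ is a continuous $C$-equivariant map of connected manifolds and the
action on $Y$ is braidable, then so is the action on $Y'$. We shall use three models.

\begin{lem}\label{lem-models}
The following actions are braidable.
\begin{itemize}
\item[(i)] The action on $\Conf_p$ by cyclic permutation of the coordinates.
\item[(ii)] The action on $\CC^\times$ in which $w$ is a primitive $p$-th root of unity.
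\item[(iii)] The action on $Y=\{(x,y)\in\CC^2,\ x^p\neq y^p\}$ given by $w(x,y)=(\lambda x,\mu y)$,
where $\lambda$ and $\mu$ are distinct primitive $p$-th roots of unity.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), the group $\pi_1(\Conf_p/C)$ is the preimage in $B_p$ of the subgroup generated by a
$p$-cycle. Case (ii) follows by using the map $z\mapsto(w^rz)_{r\in\ZZ/p}$.

In case (iii), the hypersurface $Y_0=Y\cap\{|x|=|y|\}$ separates $Y$ into $Y_1=\{|y|<|x|\}$ and
$Y_2=\{|x|<|y|\}$. It has $p$ components, indexed by the arc between consecutive $p$-th roots of
unity which contains $y/x$, and $C$ permutes them transitively since $\lambda\neq\mu$. Each
component, and each of $Y_1$ and $Y_2$, has infinite cyclic fundamental group, generated by a loop
$\theta\mapsto e^{i\theta}(x,y)$. The quotient $Y_1/C$ is a disc bundle over
$\CC^\times/\langle\lambda\rangle$, so its fundamental group is generated by a $p$-th root $u$
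of this loop. Similarly we get a generator $v$ for $Y_2/C$. By van Kampen's theorem,
\[
\pi_1(Y/C)=\langle u,v\mid u^p=v^p\rangle ,
\]
and $u$ and $v$ have non-trivial images in $C$. Embed $C$ in $\Sfr_p$, so that these images are
$p$-cycles. The permutation of $\delta=\sigma_1\cdots\sigma_{p-1}\in B_p$ is a $p$-cycle, and
$\delta^p$ is central. We may therefore send $u$ and $v$ to conjugates of $\delta$ whose
permutations are the images of $u$ and $v$. This defines the required homomorphism.
\end{proof}

For the group $G_{24}$ and $p=7$ we need a non-linear map. It is provided by the seven conics
which appear in Klein's resolvent of degree $7$~\cite{klein}.

\begin{lem}\label{lem-klein}
Let $W=G_{24}$. There is a $W$-orbit $\{q_1,\dots,q_7\}$ of quadratic forms on $V$ such that
$q_i-q_j$ does not vanish on $X$ for $i\neq j$. Every element of order $7$ of $W$ permutes these
forms cyclically.
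\end{lem}

\begin{proof}
We have $W=\{\pm1\}\times G$ with $G\simeq\mathrm{GL}_3(\FF_2)$, and the reflections of $W$ are
the elements $-s$, where $s$ is one of the $21$ involutions of $G$. The group $G$ acts
faithfully and $2$-transitively on the seven points of the Fano plane, and the stabilizer of a
point is a maximal subgroup $S\simeq\Sfr_4$. Every representation of $\Sfr_4$ is defined over the
reals, so $S$ fixes a non-zero quadratic form $q$ on $V$. The degrees of $W$ are $4$, $6$ and $14$,
so $G$ does not fix $q$. The orbit $\{q_1,\dots,q_7\}$ of $q$ is thus identified with the Fano
plane, which proves the last assertion.

Each involution of $G$ acts on the Fano plane as a product of two disjoint transpositions, and
$G$ is transitive on the $21$ pairs of points. Hence each pair $\{q_i,q_j\}$ is exchanged by
exactly two involutions $s$ and $s'$. The reflections $-s$ and $-s'$ change the sign of the
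non-zero quadratic form $q_i-q_j$. So this form vanishes on their two distinct hyperplanes, and
is the product of two linear forms defining them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reduction}]
We argue by induction on $|W|$, and then on $\dim V$. If $w$ belongs to a proper reflection
subgroup of $W$, then $X$ is contained in the hyperplane complement of this subgroup, and we are
done. If $V$ is reducible, then $X$ is a product, and we project it onto a factor on which $w$ acts
non-trivially. So we assume that $W$ is irreducible and that $w$ lies in no proper reflection
subgroup. By Steinberg's theorem, $1$ is then not an eigenvalue of $w$.

Suppose first that some reflecting hyperplane is defined by a linear form $\alpha$ which is a sum
of at most two eigenvectors of $w$. If $\alpha$ is an eigenvector, then $\alpha:X\to\CC^\times$ is
an equivariant map to the model (ii) of Lemma~\ref{lem-models}. Otherwise $\alpha=x-y$, with
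$x\circ w=\lambda x$, $y\circ w=\mu y$ and $\lambda\neq\mu$. None of the forms
$\alpha\circ w^r=\lambda^rx-\mu^ry$ vanishes on $X$, so $(x,y)$ is an equivariant map from $X$ to
the model (iii). This settles the cases where $\dim V\leq2$ or $p\leq3$. It also settles the case
where $W=G(de,e,n)$ with $n\geq 2$ and $w$ is diagonal, by taking $\alpha=z_1-z_2$.

Suppose next that $W$ is $\Sfr_n$ or $G(de,e,n)$, and that $w$ is not diagonal. Let $i$ be an index
moved by the permutation underlying $w$. The forms $z_i\circ w^r$, for $r\in\ZZ/p$, are multiples
of $p$ distinct coordinates by $de$-th roots of unity (by $1$ in the case of $\Sfr_n$). Their
differences define reflecting hyperplanes, so they give an equivariant map $X\to\Conf_p$.

There remain the exceptional groups $G_{23},\dots,G_{37}$ with $p\geq5$. Their orders force
$p\in\{5,7\}$. Let $E$ be the field of definition of $W$. All the eigenvalues of $w$ are primitive
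$p$-th roots of unity, so $[E(e^{2i\pi/p}):E]$ divides $\dim V$.
\begin{itemize}
\item The prime $5$ divides the orders of $G_{23}$, $G_{27}$ and $G_{29},\dots,G_{37}$. The degree
above is $2$ for $G_{23}$, $G_{27}$ and $G_{30}$, and $4$ for the others. This leaves $G_{29}$,
$G_{30}$, $G_{31}$, $G_{32}$ and $G_{37}$.
\item The prime $7$ divides the orders of $G_{24}$, $G_{34}$, $G_{36}$ and $G_{37}$. The degree is
$3$ for $G_{24}$, and $6$ for the others. This leaves $G_{24}$ and $G_{34}$.
\end{itemize}
Five of these seven groups have a proper reflection subgroup of index prime to $p$, namely
\cite{lt,taylor}
\[
A_4\subset G_{29}\subset G_{31},\qquad I_2(5)\times I_2(5)\subset G_{30},\qquad
A_4\times A_4\subset G_{37},\qquad A_6\subset G_{34}.
\]
By Sylow's theorem $w$ would lie in a conjugate of this subgroup, which we have excluded.

The group $G_{32}$ is the centralizer in $G_{37}$ of a regular element of order $3$, acting on an
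eigenspace $V\subset\CC^8$. Its reflecting hyperplanes are the intersections with $V$ of those of
$G_{37}$~\cite[Chapter 11]{lt}. As an element of $G_{37}$, our $w$ lies in a reflection subgroup
$W'$ of type $A_4\times A_4$, and $X$ is contained in the hyperplane complement of $W'$. Since
$|W'|<|G_{32}|$, the induction hypothesis applies.

Finally, for $G_{24}$, Lemma~\ref{lem-klein} gives the equivariant map
$(q_1\circ w^r)_{r\in\ZZ/7}:X\to\Conf_7$.
\end{proof}

\section{Separating the elements of $B$}

\subsection{Free products of cyclic groups}

To treat $G(e,e,n)$ we need a version of Lemma~\ref{lem-free} in which the generators have
finite order. Their exponent sums are then no longer integers, and the point is to show that
they still lift to $\ZZ$ on the subgroups that matter.

Fix $e\geq2$, and let $K=\langle x_1\rangle*\dots*\langle x_n\rangle$, where $n\geq 2$ and every $x_i$ has
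order $e$. The derived subgroup $K'$ is the intersection of the kernels of the exponent sums
$\eps_i:K\to\ZZ/e$, and it is a free group. We say that an action of $G$ on $K$ is
\emph{unlinked} if, for all $g\in G$ and all $i$,
\[
g(x_i)=u_i(g)\,x_i\,u_i(g)^{-1}\quad\text{with}\quad u_i(g)\in K'.
\]
The element $u_i(g)$ is again unique, and formula~\eqref{eq-section} defines a homomorphism
$s_i:G\to K'\rtimes G$. The subgroup $K_j=\ker\eps_j$ is stable under $G$. It is the free product
of the $e(n-1)$ cyclic groups of order $e$ generated by
\[
y_{i,a}=x_j^ax_ix_j^{-a},\qquad i\neq j,\quad a\in\ZZ/e .
\]

\begin{lem}\label{lem-step}
For an unlinked action of $G$ on $K$ and for every $j$, we have
$\Phi_e(K'\rtimes G)\subset K_j'\rtimes\Phi_e(G)$. Moreover the action of $\Phi_e(G)$ on $K_j$ is
unlinked with respect to the generators $y_{i,a}$.
\end{lem}

\begin{proof}
Fix $i\neq j$. Let $L=\langle x_i\rangle*\langle x_j\rangle$, and let $r:K\to L$ be the retraction
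which kills the other generators. Its kernel is stable under $G$, so $G$ acts on $L$, by automorphisms
which send each of $x_i$ and $x_j$ to a conjugate of itself.

Such an automorphism is inner. Indeed, up to an inner automorphism, it fixes $x_i$ and sends $x_j$
to $vx_jv^{-1}$, where the reduced word $v$ neither begins with a power of $x_i$ nor ends with a
power of $x_j$. If $v\neq1$, no cancellation occurs in a reduced word in $x_i$ and $vx_jv^{-1}$,
and $x_j$ is not in the image.

The centre of $L$ is trivial, so $g\in G$ acts on $L$ as the conjugation by a unique element $\theta(g)$,
and $\theta$ is a homomorphism. The element $\theta(g)$ lies in both $r(u_i(g))\langle x_i\rangle$
and $r(u_j(g))\langle x_j\rangle$. Hence it is killed by $\eps_j$ and by $\eps_i$, that is,
$\theta(g)\in L'$. We obtain two homomorphisms
\[
K'\rtimes G\longrightarrow L',\qquad fg\longmapsto r(f)\theta(g)\quad\text{and}\quad
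fg\longmapsto\theta(g).
\]
Let $fg\in\Phi_e(K'\rtimes G)$. Then $g\in\Phi_e(G)$, and both images of $fg$ lie in $\Phi_e(L')$.
So $r(f)\in\Phi_e(L')$. As $L'$ is free, every homomorphism $L'\to\ZZ/e$ lifts to $\ZZ$, and
therefore kills $r(f)$. The exponent sum of $y_{i,a}$ is a homomorphism $K_j\to\ZZ/e$ which
factors through $r(K_j)$, and $r(K_j)\supset L'$. Hence it kills $f$. This holds for all $i\neq j$
and all $a$, so $f\in K_j'$.

Now let $h\in\Phi_e(G)$. Applying what precedes to $s_i(h)$, we get $u_i(h)\in K_j'$ for every $i$,
including $i=j$. The element $h$ conjugates $y_{i,a}$ by the element~\eqref{eq-conjugator}, which
lies in $K_j'$ because $K_j'$ is normal in $K$.
\end{proof}

\begin{lem}\label{lem-syllables}
Consider an unlinked action of $G$ on $K$. If $fg\in\Phi_e^k(K'\rtimes G)$ and the reduced word
for $f$ has at most $k$ syllables, then $f=1$.
\end{lem}

\begin{proof}
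We use induction on $k$, for all $K$ and $G$ at once, the case $k=0$ being trivial. Suppose that
$f\neq1$, and choose $j$ such that a power of $x_j$ is a syllable of $f$. We have $f\in K_j$.
Moving the powers of $x_j$ to the right, we write $f$ as a product of powers of the $y_{i,a}$, with one
factor for each syllable of $f$ which is not a power of $x_j$. So $f$ has at most $k-1$ syllables
in $K_j$. By Lemma~\ref{lem-step}, we have $fg\in\Phi_e^{k-1}(K_j'\rtimes\Phi_e(G))$, and the
action of $\Phi_e(G)$ on $K_j$ is unlinked. The induction hypothesis gives $f=1$, a contradiction.
\end{proof}

\subsection{The infinite series}

\begin{theo}\label{theo-rfrs}
Suppose that $W$ is a symmetric group, a group $G(de,e,n)$, a group of rank at most $2$, or the
Coxeter group of type $H_3$. Then $\bigcap_k\Phi_m^k(P)=\{1\}$ for every positive multiple $m$ of
$|W|$. In particular $P$ is RFRS, and $B$ embeds in the inverse limit of the groups $Q_k$.
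\end{theo}

\begin{proof}
The last sentence follows from the first by Lemma~\ref{lem-formal}. Write
$\Phi_m^\infty=\bigcap_k\Phi_m^k$. We may assume that $W\neq\{1\}$. Let $p$ be any prime.

By Lemma~\ref{lem-free} with $G$ trivial, $\Phi_p^\infty(F)=\{1\}$ for a free group $F$ of finite
rank. This settles rank at most $2$, where $P$ is the product of $\ZZ$ and such a group. If
$g\in\Phi_p^\infty(P_n)$, the same lemma gives $u_i(g)=1$ for all $i$, so $g=1$ by faithfulness of
the Artin action. This settles the symmetric groups, and recovers the theorem of~\cite{wy}.

Let $Z=\{(a_1,\dots,a_n)\in\Conf_n,\ a_1\cdots a_n\neq0\}$. Then
$\pi_1(Z)\simeq P_{n+1}=F\rtimes P_n$. Here $F$ is free on meridians $x_i$ of the hyperplanes
$a_i=0$, the action of $P_n$ is Artin's, and the winding number of $a_i$ is the extension of
$\eps_i$ which vanishes on $P_n$. If $W=G(de,e,n)$ with $d\geq2$, the map
$(z_i)\mapsto(z_i^{de})$ makes $X$ a covering of $Z$. So $P$ is a subgroup of $P_{n+1}$, and
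$\Phi_p^\infty(P)=\{1\}$.

Now let $W=G(e,e,n)$ with $e\geq2$ and $n\geq2$, so that $e$ divides $m$. We first recall the
well-known structure of $P$ (compare \cite{bmr,cp}). Let $X^\circ$ be the complement in $X$ of the
hyperplanes $z_i=0$. The map $(z_i)\mapsto(z_i^e)$ is a covering $X^\circ\to Z$, and
\[
\pi_1(X^\circ)=\{fg\in F\rtimes P_n,\ \eps_i(f)\in e\ZZ\text{ for all }i\}.
\]
The homomorphism $\pi_1(X^\circ)\to\pi_1(X)$ is onto. Its kernel is generated by the meridians of the
hyperplanes $z_i=0$, which are the conjugates in $\pi_1(Z)$ of the elements $x_i^e$. The action of
$P_n$ being conjugating, this kernel is the normal closure of the $x_i^e$ in $F$. Hence
\[
P\simeq K'\rtimes P_n ,
\]
where $K$ is the group of the previous subsection.

For the Artin action, the maps $g\mapsto\eps_j(u_i(g))$ are homomorphisms $P_n\to\ZZ$. So the action of
$G=\Phi_e(P_n)$ on $K$ is unlinked. Since $\Phi_e(P)\subset K'\rtimes G$, we have
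$\Phi_e^{k+1}(P)\subset\Phi_e^k(K'\rtimes G)$ for all $k$. Let $fg\in\Phi_e^\infty(P)$. Then $f=1$
by Lemma~\ref{lem-syllables}, and $g\in\Phi_e^\infty(P_n)=\{1\}$. Thus $\Phi_e^\infty(P)=\{1\}$.

Finally, by a theorem of Crisp~\cite{crisp}, the Artin group of type $H_3$ embeds in the Artin group of type
$D_6$, each standard generator being sent to a product of two commuting standard generators. This
embedding lies above a homomorphism of Coxeter groups, so it sends pure braids to pure braids.
As $D_6=G(2,2,6)$, we get $\Phi_2^\infty(P)=\{1\}$ in type $H_3$.
\end{proof}

\begin{cor}[Residually Bieberbach groups]\label{cor-residual}
Suppose that no irreducible factor of $W$ is one of
\[
G_{24},\ G_{27},\ G_{28},\ G_{29},\ G_{30},\ G_{31},\ G_{33},\ G_{34},\ G_{35},\ G_{36},\ G_{37}.
\]
Then every finite subset of $B$ maps injectively to some Bieberbach quotient of $B$. In
particular, the classical braid groups and the Artin groups of types $B_n$, $D_n$, $H_3$ and
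$I_2(e)$ are residually Bieberbach and virtually RFRS.
\end{cor}

\begin{proof}
A finite product of Bieberbach groups is Bieberbach, so we may assume that $W$ is irreducible.
For the groups of Theorem~\ref{theo-rfrs}, the kernels of the maps $B\to Q_k$ decrease and have
trivial intersection, and $Q_k$ is Bieberbach for large $k$ by Theorem~\ref{theo-main}. The only
other groups to consider are $G_{25}$, $G_{26}$ and $G_{32}$. Their braid groups are isomorphic to
those of $\Sfr_4$, $G(2,1,3)$ and $\Sfr_5$ respectively~\cite{bmr}.
\end{proof}

\subsection{Further consequences}

For the classical braid group, the Bieberbach quotients also dominate a large family of finite
quotients. This family contains all the finite quotients of the almost-crystallographic groups
of~\cite{ggo2}.

\begin{cor}[Finite quotients]\label{cor-finite}
Let $\varphi$ be a homomorphism from $B_n$ to a finite group, such that $\varphi(P_n)$ is nilpotent.
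Then $\varphi$ factors through a Bieberbach quotient of $B_n$.
\end{cor}

\begin{proof}
We claim that a homomorphism from $P_n$ to a finite $p$-group $S$ kills $\Phi_p^k(P_n)$ for large
$k$. Write $P_n=F\rtimes P_{n-1}$. By Lemma~\ref{lem-free}, we have
$\Phi_p^k(P_n)\subset D_{k+1}(F)\,\Phi_p^k(P_{n-1})$. The first factor is killed for large $k$
because the augmentation ideal of $\FF_p[S]$ is nilpotent, and the second one by induction on $n$.
This proves the claim.

Take $m=n!\,|\varphi(P_n)|$. The group $\varphi(P_n)$ is a product of $p$-groups for primes $p$
dividing $m$, so $\varphi$ kills $\Phi_m^k(P_n)$ for large $k$. Hence $\varphi$ factors through
$Q_k$, which is Bieberbach once $k\geq n-2$.
\end{proof}

\begin{rem}
For $n\geq5$ the derived subgroup of $B_n$ is perfect~\cite{gl}. So for $k\geq n-2$ the derived
subgroup of $Q_k$ is a perfect Bieberbach group which maps onto the alternating group. In
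particular $Q_k$ is not solvable, in contrast with the quotients of $P_n$ given by
Lemma~\ref{lem-formal}(iii).
\end{rem}

\begin{rem}
Theorem~\ref{theo-main} holds for the eleven groups excluded from Corollary~\ref{cor-residual}.
For them, the conclusion of that corollary would follow from $\bigcap_k\Phi_m^k(P)=\{1\}$ for
some positive multiple $m$ of $|W|$. We do not know whether this equality holds.
\end{rem}

\begin{thebibliography}{GGO2}
\small

\bibitem[Ag]{agol} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem[AI]{ai} G.~Anderson and Y.~Ihara, \emph{Pro-$\ell$ branched coverings of $\mathbf{P}^1$
and higher circular $\ell$-units}, Ann. of Math. 128 (1988), 271--293.

\bibitem[BM]{bm} V.~Beck and I.~Marin, \emph{Torsion subgroups of quasi-abelianized braid groups},
arXiv:1709.01853.

\bibitem[Bi]{birman} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math.
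Studies 82, Princeton University Press, 1974.

\bibitem[BMR]{bmr} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex reflection groups, braid
groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998), 127--190.

\bibitem[Ch]{charlap} L.~S.~Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[Cr]{crisp} J.~Crisp, \emph{Injective maps between Artin groups}, in Geometric group theory
down under (Canberra, 1996), de Gruyter, 1999, 119--137.

\bibitem[CP]{cp} J.~Crisp and L.~Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. 5
(2005), 607--636.

\bibitem[GGO1]{ggo1} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, \emph{A quotient of the Artin
braid groups related to crystallographic groups}, J. Algebra 474 (2017), 393--423.

\bibitem[GGO2]{ggo2} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, \emph{Almost-crystallographic
groups as quotients of Artin braid groups}, J. Algebra 524 (2019), 160--186.

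\bibitem[GL]{gl} E.~A.~Gorin and V.~Ja.~Lin, \emph{Algebraic equations with continuous
coefficients and some problems of the algebraic theory of braids}, Math. USSR Sb. 7 (1969),
569--596.

\bibitem[Hu]{humphries} S.~P.~Humphries, \emph{Torsion-free quotients of braid groups}, Internat.
J. Algebra Comput. 11 (2001), 363--373.

\bibitem[Kl]{klein} F.~Klein, \emph{Ueber die Transformation siebenter Ordnung der elliptischen
Functionen}, Math. Ann. 14 (1879), 428--471.

\bibitem[KS]{ks} T.~Koberda and A.~I.~Suciu, \emph{Residually finite rationally $p$ groups}, Commun.
Contemp. Math. 22 (2020), 1950016.

\bibitem[LT]{lt} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge
University Press, 2009.

\bibitem[LS]{ls} P.~Linnell and T.~Schick, \emph{Finite group extensions and the Atiyah
conjecture}, J. Amer. Math. Soc. 20 (2007), 1003--1051.

\bibitem[Ma]{marin} I.~Marin, \emph{Crystallographic groups and flat manifolds from complex
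reflection groups}, Geom. Dedicata 182 (2016), 233--247.

\bibitem[Oc]{ocampo} O.~Ocampo, \emph{Bieberbach groups and flat manifolds with finite abelian
holonomy from Artin braid groups}, arXiv:1905.05123.

\bibitem[Ta]{taylor} D.~E.~Taylor, \emph{Reflection subgroups of finite complex reflection groups},
J. Algebra 366 (2012), 218--234.

\bibitem[WY]{wy} X.~Wu and S.~Ye, \emph{Pure braid groups are RFRS}, arXiv:2608.13978.

\end{thebibliography}

\end{document}
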